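\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\ep}{\varepsilon}
\newcommand{\leg}[2]{\bigl(\frac{#1}{#2}\bigr)}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{The possible sizes of strongly regular graphs\\ and symmetric designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for almost all integers~$v$ there is no primitive strongly regular graph on $v$ vertices, and that for almost all $v\not\equiv3\pmod4$ there is no nontrivial symmetric design on $v$ points. For graphs, we give asymptotic formulas for the number of feasible parameter sets with $v\le x$ and for the number of values of~$v$ among them. All but $O(x^{27/28+\ep})$ of these sets are of conference, Latin square, or negative Latin square type. For designs, we show that the proportion of parameter sets satisfying the Bruck--Ryser--Chowla condition has order of magnitude $1/\log x$. The results on designs rest on a sieve estimate for $\SL(\Z)$ that is uniform in the sizes of the two columns, proved in an appendix.
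\end{abstract}

\maketitle

\section{Introduction}

A strongly regular graph with parameters $(v,k,\lambda,\mu)$ is a $k$-regular graph on $v$ vertices in which two distinct vertices have $\lambda$ common neighbors if they are adjacent and $\mu$ if they are not. It is {\em primitive} if $0<\mu<k<v-1$, which excludes disjoint unions of cliques and their complements. A symmetric design with parameters $(v,k,\lambda)$ is a family of $v$ subsets of a set of $v$ points, each of size~$k$, any two of which share $\lambda$ points. It is {\em nontrivial} if $1<k<v-1$. For both kinds of object, the basic open problem is to decide which parameters occur. Even the set of possible values of~$v$ is unknown.

The corresponding question for permutation groups has an answer for almost all~$v$. Using the classification of finite simple groups, Cameron, Neumann, and Teague~\cite{CNT} showed that, outside a set of degrees of density zero, the only primitive groups are symmetric or alternating. Graphs and designs need not have any automorphisms, however, and the general results about them restrict some parameter. Neumaier~\cite{Neumaier} described all but finitely many strongly regular graphs with a fixed smallest eigenvalue. The work of Wielandt and Neumann on groups of degree $2p$ and $3p$ yields constraints on~$v$ when the eigenvalue multiplicities have a prescribed shape (see~\cite{AC}). Possible parameters have also been tabulated extensively (see~\cite{Biggs,BvM}).

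In this article we restrict nothing but the size of~$v$, and we settle the existence problem for almost all~$v$, apart from the residue class that is the subject of the Hadamard conjecture. We begin with graphs, for which we need only the classical necessary conditions.

\begin{definition} \label{feasible def}
Let $v,k,\lambda,\mu$ be integers with
\[
0<\mu<k<v-1,\qquad \lambda\ge0,\qquad v-2k+\mu-2\ge0,\qquad k(k-\lambda-1)=\mu(v-k-1).
\]
Let $r$ and $-s-1$ be the positive and negative roots of $X^2-(\lambda-\mu)X-(k-\mu)$, and define $f$ and $g$ by
\begin{equation} \label{fg def}
f+g=v-1,\qquad k+fr-g(s+1)=0.
\end{equation}
The parameter set $(v,k,\lambda,\mu)$ is {\em feasible} if $f$ and $g$ are integers and, in the case $f=g$, the integer $v$ is a sum of two squares. Let $V(x)$ be the number of integers $v\le x$ that occur in a feasible parameter set.
\end{definition}

Every primitive strongly regular graph has feasible parameters. Indeed, $f$ and $g$ are eigenvalue multiplicities~\cite[Chapter~1]{BvM}, and the condition on two squares is due to Belevitch and to van Lint and Seidel~\cite{vLS}.

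\begin{theorem} \label{V theorem}
For $x\ge2$, we have $V(x)=\dfrac K2\dfrac x{\sqrt{\log x}}+O\bigg(\dfrac x{(\log x)^{3/2}}\bigg)$, where
\begin{equation} \label{K def}
K=\frac1{\sqrt2}\prod_{p\equiv3\ (\mathrm{mod}\ 4)}\bigg(1-\frac1{p^2}\bigg)^{-1/2}\approx0.764224.
\end{equation}
In particular, for almost all $v$ there is no primitive strongly regular graph on $v$ vertices.
\end{theorem}

We deduce this theorem from a count of the parameter sets themselves.

\begin{definition} \label{sporadic def}
A feasible parameter set is of {\em conference}, {\em Latin square}, or {\em negative Latin square type} if, for some positive integers $m$ and $n$, it equals respectively
\begin{gather*}
(4m+1,\,2m,\,m-1,\,m),\qquad \big(n^2,\,m(n-1),\,m^2-3m+n,\,m(m-1)\big),\\
\text{or}\qquad \big(n^2,\,m(n+1),\,m^2+3m-n,\,m(m+1)\big).
\end{gather*}
Every other feasible set is {\em sporadic}. Let $F(x)$ and $E(x)$ be the numbers of feasible sets and of sporadic sets, respectively, with $v\le x$.
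\end{definition}

\begin{theorem} \label{F theorem}
For $x\ge2$ and $\ep>0$, we have $E(x)\ll_\ep x^{27/28+\ep}$ and
\[
F(x)=x+\frac K2\frac x{\sqrt{\log x}}+O\bigg(\frac x{(\log x)^{3/2}}\bigg).
\]
\end{theorem}

Paley graphs realize $\gg x/\log x$ sets of conference type. Hence the sporadic sets are negligible even among the parameter sets of graphs that actually exist, and almost every integer that is the size of a primitive strongly regular graph is the size of a conference graph.

For designs, the classical necessary condition is that of Bruck, Ryser, and Chowla~\cite{BR,CR}.

\begin{definition} \label{admissible def}
A {\em design triple} is a triple of integers $(v,k,\lambda)$ with $1<k<v-1$ and $\lambda(v-1)=k(k-1)$. It is {\em admissible} if either $v$ is even and $k-\lambda$ is a square, or $v$ is odd and
\begin{equation} \label{conic}
X^2=(k-\lambda)Y^2+(-1)^{(v-1)/2}\lambda Z^2
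\end{equation}
has a nonzero integer solution. The triples $(4n-1,2n-1,n-1)$ and $(4n-1,2n,n)$ with $n\ge2$ are the {\em Hadamard triples}.
\end{definition}

The Bruck--Ryser--Chowla theorem says that the parameters of every nontrivial symmetric design are admissible.

\begin{theorem} \label{design v theorem}
For $x\ge3$, the number of integers $v\le x$ with $v\not\equiv3\pmod4$ that occur in an admissible triple is
\[
\ll\frac x{(\log x)^\delta},\qquad\text{where }\delta=1-\frac{1+\log\log2}{\log2}\approx0.086071.
\]
Moreover, the set of all $v$ that occur in an admissible triple other than a Hadamard triple has upper density at most $6G/\pi^2-\frac12<0.057$, where $G=\sum_{j\ge0}(-1)^j(2j+1)^{-2}$.
\end{theorem}

The Hadamard conjecture asserts that every Hadamard triple is realized by a design. It therefore implies, together with Theorem~\ref{design v theorem}, that the sizes of nontrivial symmetric designs have density exactly~$\frac14$. Here too we can count the parameters themselves.

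\begin{theorem} \label{triple theorem}
As $x\to\infty$, the number of design triples with $v\le x$ is asymptotic to $6\pi^{-2}x\log x$, while the number of admissible triples with $v\le x$ has order of magnitude~$x$.
\end{theorem}

We know of no earlier bound of the form $o(x)$ for $V(x)$, for $E(x)$, or for the first count in Theorem~\ref{design v theorem}. We construct no new graphs or designs, and we do not claim that the exponents $\frac{27}{28}$ and $\delta$ are best possible.

The proof of Theorem~\ref{F theorem} is elementary: we find four ways to recover a sporadic set from a little data, and at least one of them is always economical. The design theorems concern the solubility of conics in a family, a problem first treated with sieves by Serre~\cite{Serre} and later in great generality by Loughran and Smeets~\cite{LS}. Our family is parametrized by $\SL(\Z)$, so we use the affine sieve in the form developed by Nevo and Sarnak~\cite{NS}.

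Two further obstacles arise. First, the columns of our matrices can have very different sizes, and the residue classes to be sifted then depend on a character of varying modulus. Second, Theorem~\ref{triple theorem} allows a constant number of admissible triples per integer~$v$ on average, and so it cannot yield Theorem~\ref{design v theorem} by itself. We show that, outside an explicit family, admissible triples are concentrated on those $v$ for which $v-1$ has abnormally many prime factors. The final optimization, and with it the constant~$\delta$, is that of Erd\H os~\cite{Erdos} in the multiplication table problem.

Section~\ref{classical sec} collects the analytic tools. We derive divisibility relations for sporadic sets in Section~\ref{relations sec} and prove Theorems~\ref{F theorem} and~\ref{V theorem} in Section~\ref{sporadic sec}. Section~\ref{matrix sec} translates design triples into matrices, and Section~\ref{design sec} contains the proofs of Theorems~\ref{triple theorem} and~\ref{design v theorem}. The sieve estimate used there is established in the appendix.

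\section{Classical results on divisors, sieves, and lattice points} \label{classical sec}

The letter $p$ always denotes a prime, and $\omega(m)$ is the number of distinct prime factors of~$m$. We freely use the fact that a nonzero integer $m$ has $O_\ep(|m|^\ep)$ divisors. The first statement below is Landau's theorem, and both are standard consequences of the Selberg--Delange method~\cite[Chapters~II.5 and~II.6]{Tenenbaum}.

\begin{lemma} \label{Landau lemma}
For $x\ge2$, the number of positive integers up to $x$ that are sums of two squares is $Kx/\sqrt{\log x}+O(x/(\log x)^{3/2})$. For fixed $y>0$, we have $\sum_{m\le x}y^{\omega(m)}\ll_y x(\log x)^{y-1}$.
\end{lemma}

The next bound is also well known, and we recall its proof.

\begin{lemma} \label{Pell lemma}
Let $Z\ge2$, and let $D$ and $M$ be integers with $1\le D\le Z$ and $1\le|M|\le Z$. Then $X^2-DY^2=M$ has $O_\ep(Z^\ep)$ integer solutions with $|X|,|Y|\le Z$.
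\end{lemma}

\begin{proof}
If $D$ is a square, a solution is determined by the divisor $X+Y\sqrt D$ of~$M$. Otherwise $X+Y\sqrt D$ generates one of the $O_\ep(Z^{\ep/2})$ ideals of norm $|M|$ in the ring of integers of $\Q(\sqrt D)$, and its absolute value lies between $(2Z^2)^{-1}$ and $2Z^2$. The fundamental unit is at least $(1+\sqrt5)/2$, so each ideal has $O(\log Z)$ such generators.
\end{proof}

We use upper-bound sieve weights in a form that allows partial sifting.

\begin{lemma} \label{sieve lemma}
For every $D\ge1$ there are real numbers $\theta_e$ with $|\theta_e|\le1$, supported on squarefree $e\le D$, with the following properties.
\begin{enumerate}
\item If $0\le w_p\le1$ for all $p\le D$, then $\prod_{p\le D}(1-w_p)\le\sum_e\theta_e\prod_{p\mid e}w_p$.
\item If $0\le\rho(p)\le2/(p+1)$ for all $p\le D$, then $\sum_e\theta_e\prod_{p\mid e}\rho(p)\ll\exp\big({-}\sum_{p\le D}\rho(p)\big)$, with an absolute implied constant.
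\end{enumerate}
\end{lemma}

\begin{proof}
Take the upper-bound weights of level $D$ and dimension~$2$ from~\cite[Fundamental Lemma~6.3]{IK}, sifting by the primes up to a small fixed power of~$D$. (For bounded $D$, take $\theta_1=1$ and all other weights zero.) Property~(2) follows because the remaining primes up to $D$ contribute $O(1)$ to $\sum\rho(p)$. Property~(1) is the defining inequality of such weights when every $w_p$ is $0$ or~$1$. It extends to all $w_p\in[0,1]$ because both sides are affine functions of each~$w_p$.
\end{proof}

The following standard estimate is uniform in the modulus. Since it is one-sided, exceptional zeros play no part in it.

\begin{lemma} \label{character lemma}
Let $2\le Y\le y$, and let $\chi$ be a real nonprincipal character to a modulus $q\le Y^2$. Then $\sum_{Y<p\le y}\chi(p)/p$ is bounded above by an absolute constant.
\end{lemma}

\begin{proof}
Mertens's estimates give $\sum_{p\le y}\chi(p)/p=\log L(1+1/\log y,\chi)+O(1)$, and similarly for~$Y$. The sum in question therefore equals
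\[
\int_{1+1/\log y}^{1+1/\log Y}-\frac{L'}L(u,\chi)\,du+O(1).
\]
The integrand is at most $C\log q$ for an absolute constant~$C$ (see~\cite[Chapter~14]{Davenport}), so the integral is at most~$2C$.
\end{proof}

Finally, we quote the case of $\SL$ of~\cite[Theorems~3.1 and~3.2]{NS}. Here $\|\gamma\|$ is the largest absolute value of an entry of~$\gamma$.

\begin{lemma} \label{lattice lemma}
There are a constant $0<\kappa<1$ and a function $\mathcal V$ with $0\le\mathcal V(Y)\ll Y^2$ such that, uniformly for $Y\ge2$, $q\ge1$, and $\xi\in\SL(\Z/q\Z)$,
\[
\#\{\gamma\in\SL(\Z)\colon\|\gamma\|\le Y,\ \gamma\equiv\xi\ (\mathrm{mod}\ q)\}=\frac{\mathcal V(Y)}{\#\SL(\Z/q\Z)}+O(Y^{2-\kappa}).
\]
\end{lemma}

\section{Divisibility relations among feasible parameters} \label{relations sec}

For a feasible set, put $l=v-k-1$ and $n=r+s+1$. We first recall some standard identities. The definition of $r$ and $s$ gives
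\begin{equation} \label{rs}
r-s-1=\lambda-\mu,\qquad r(s+1)=k-\mu,\qquad (r+1)s=k-\lambda-1=\mu l/k.
\end{equation}
Eliminating $\mu$ from the last two equations, we obtain
\begin{equation} \label{main identity}
kl=k(r+1)s+lr(s+1).
\end{equation}
The solution of the system~\eqref{fg def} is
\begin{equation} \label{nf ng}
nf=sk+(s+1)l,\qquad ng=(r+1)k+rl.
\end{equation}
The product of these right-hand sides is $(k+l)\big(k(r+1)s+lr(s+1)\big)+kl$, so equation~\eqref{main identity} gives Frame's identity
\begin{equation} \label{Frame}
n^2fg=vkl.
\end{equation}
Since $f+g=k+l=v-1$, this can be rewritten as
\begin{equation} \label{Pell}
n^2(f-g)^2-v(k-l)^2=(n^2-v)(v-1)^2.
\end{equation}
The complementary set $(v,l,v-2k+\mu-2,v-2k+\lambda)$ is again feasible. Passing to it exchanges $k$ with~$l$, $r$ with~$s$, and $f$ with~$g$, and preserves each of the three types in Definition~\ref{sporadic def}. The following fact is classical as well.

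\begin{lemma} \label{sporadic lemma}
For a sporadic set, $r$ and $s$ are positive integers, $n<v$, and $v\ne n^2$.
\end{lemma}

\begin{proof}
Equations~\eqref{fg def} and~\eqref{rs} give $2k+(v-1)(\lambda-\mu)+(f-g)n=0$. If $f=g$, then $0<k<v-1$ forces $\mu-\lambda=1$ and $k=l$. Then $k-\lambda-1=\mu$, and the set is of conference type. Thus $f\ne g$, so $n$ is rational, and the algebraic integers $r$ and $s$ are rational too. They are positive by equation~\eqref{rs}, and $n\le r(s+1)+1\le k$.

If $v=n^2$, then equation~\eqref{Pell} gives $f=k$ or $g=k$. By equation~\eqref{nf ng}, these cases give $k=(s+1)(n-1)$ and $k=r(n+1)$, respectively. Equation~\eqref{rs} then shows that the set is of Latin square type with $m=s+1$, or of negative Latin square type with $m=r$.
\end{proof}

\begin{notation} \label{gcd notation}
For a sporadic set, put
\begin{gather*}
T=\gcd(k,l),\qquad k_0=k/T,\qquad l_0=l/T,\qquad S=k_0+l_0,\\
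n_1=\gcd(n,T),\qquad h=n/n_1,\qquad t=T/n_1,\qquad h_1=\gcd(h,k_0l_0),\qquad h_2=h/h_1.
\end{gather*}
Thus $v-1=ST$ and $n=n_1h_1h_2$, and $n_1$ divides $v-1$.
\end{notation}

\begin{lemma} \label{divisibility lemma}
Every sporadic set has the following properties.
\begin{enumerate}
\item The numbers $u=(r+1)s/l_0$ and $u'=r(s+1)/k_0$ are integers, and $h(u+u')=tn$. The set is determined by $(r,s,k_0,l_0)$.
\item We have $h_1\mid s(s+1)$ and $h_2^2\mid v$.
\item The integer $n$ divides each of the positive integers
\[
\big(k_0s^2+l_0(s+1)^2\big)\big(k_0s+l_0(s+1)\big)\quad\text{and}\quad\big(k_0(r+1)^2+l_0r^2\big)\big(k_0(r+1)+l_0r\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Dividing equation~\eqref{main identity} by $T$ gives
\begin{equation} \label{T identity}
k_0l_0T=k_0(r+1)s+l_0r(s+1).
\end{equation}
As $k_0$ and $l_0$ are coprime, $u$ and $u'$ are integers, and $u+u'=T=tn/h$. In particular $(r,s,k_0,l_0)$ determines~$T$, hence $k$ and~$v$, and then $\mu$ and $\lambda$ by equation~\eqref{rs}. This proves~(1).

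Since $\gcd(h,t)=1$, equation~\eqref{nf ng} implies that
\begin{equation} \label{h divides}
h\mid k_0s+l_0(s+1)\qquad\text{and}\qquad h\mid k_0(r+1)+l_0r.
\end{equation}
The first relation shows that $\gcd(h,k_0)\mid s+1$ and $\gcd(h,l_0)\mid s$, so $h_1\mid s(s+1)$. The product of the two integers on the right in~\eqref{h divides} is $vk_0l_0$, by equation~\eqref{Frame}. Hence $h^2$ divides $v\gcd(h^2,k_0l_0)$, which divides $vh_1^2$. This proves~(2).

Finally, reduce equation~\eqref{T identity} modulo~$n_1$, where $T\equiv0$ and $r+1\equiv-s$. We find that $n_1$ divides both $k_0s^2+l_0(s+1)^2$ and $k_0(r+1)^2+l_0r^2$. Together with~\eqref{h divides}, this proves~(3).
\end{proof}

\section{Counting parameter sets for which $v\ne n^2$} \label{sporadic sec}

In this section $X\lesssim Y$ means that $X\ll_\ep x^\ep Y$ for every $\ep>0$. Every integer whose divisors we count is nonzero and of size $x^{O(1)}$, so it has $\lesssim1$ divisors. By complementation, it is enough to count sporadic sets with $s\le r$. Two families, the first of which contains the block graphs of Steiner systems, must be treated separately.

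\begin{lemma} \label{Steiner lemma}
The number of sporadic sets with $v\le x$ and $s\le r$ for which $k=(s+1)n$ or $l=sn$ is $\lesssim x^{1/2}$.
\end{lemma}

\begin{proof}
If $k=(s+1)n$, then equation~\eqref{main identity} gives $l=n(r+1)s/(s+1)$. Hence $l\ge n^2/4$ and $s+1\mid n(n+1)$. If $l=sn$, then the same equation gives $k=nr(s+1)/s$. Hence $k\ge n^2/3$ and $s\mid n(n-1)$. In either case there are $O(x^{1/2})$ choices for $n$ and then $\lesssim1$ choices for~$s$, and these determine the set.
\end{proof}

\begin{proposition} \label{four bounds prop}
Let $U,N,W,H_1,H_2\ge1$ be powers of~$2$. Let $C$ be the number of sporadic sets with $v\le x$, $s\le r$, $k\ne(s+1)n$, and $l\ne sn$ for which
\[
s\in[U,2U),\quad n\in[N,2N),\quad S\in[W,2W),\quad h_1\in[H_1,2H_1),\quad h_2\in[H_2,2H_2).
\]
Then
\[
C\lesssim\frac x{H_1},\qquad C\lesssim\frac{xH_1}{H_2},\qquad C\lesssim x^{1/2}W,\qquad\text{and}\qquad C\lesssim\frac{x^{5/4}H_1H_2^2}W.
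\]
\end{proposition}

\begin{proof}
We may assume that $C>0$. Then $U\le N$, and $UN\le sn\le2r(s+1)\le2x$.

For the first bound, choose $s$, then the divisor $h_1$ of $s(s+1)$, and then the multiple $n$ of~$h_1$. This gives $\lesssim UN/H_1$ choices and determines~$r$. By Lemma~\ref{divisibility lemma}(1), it remains only to choose the divisors $k_0$ of $r(s+1)$ and $l_0$ of $(r+1)s$.

For the second bound, choose $h_1$ and $h_2$, then the multiple $v$ of $h_2^2$, and then the divisor $n_1$ of $v-1$. This gives $\lesssim xH_1/H_2$ choices and determines~$n$. Since $v\ne n^2$, Lemma~\ref{Pell lemma} applied to equation~\eqref{Pell} leaves $\lesssim1$ possibilities for $(f-g,k-l)$. These determine $f$, $k$, and~$l$. The relation $nf=s(v-1)+l$ then determines $s$, and hence the whole set.

For the last two bounds, we use Lemma~\ref{divisibility lemma}(1) to write
\begin{equation} \label{abcd}
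k_0=ac,\qquad l_0=bd,\qquad\text{where }\ a\mid s+1,\quad b\mid s,\quad c\mid r,\quad d\mid r+1.
\end{equation}
Since $abcd\le S^2/4\le W^2$, the product of $Ucd$ and $Nab$ is at most $2xW^2$. Thus one of these two numbers is at most $\sqrt{2x}\,W$. If $Ucd\le\sqrt{2x}\,W$, there are $\lesssim x^{1/2}W$ choices for $(s,c,d)$, and then $\lesssim1$ for $(a,b)$. Now $(s,k_0,l_0)$ is known, and Lemma~\ref{divisibility lemma}(3) leaves $\lesssim1$ choices for~$n$. If instead $Nab\le\sqrt{2x}\,W$, we choose $(r,a,b)$, then $(c,d)$, and then $n$ in the same way. This proves the third bound.

For the fourth bound, note that $t=Th/n\le4xH_1H_2/(WN)$. Since $h_1\mid s(s+1)$, the number of choices for $(s,h_1,h_2,t)$ is
\[
\lesssim\frac{xUH_1H_2^2}{WN}.
\]
In the notation~\eqref{abcd}, we have $k_0=ac$ and $u'=\frac{s+1}a\cdot\frac rc$, and one of $c$ and $r/c$ is at most $\sqrt{2N}$. So after $\lesssim N^{1/2}$ further choices, we know either $k_0$ or~$u'$. We now use the equation $h(u+u')=t(r+s+1)$ and the fact that $u\mid(r+1)s$.

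If $u'$ is known, write the equation as
\[
hu=t(r+1)+(ts-hu').
\]
Multiplying by $s$ shows that $u\mid s(ts-hu')$. This integer is nonzero: otherwise $hu=t(r+1)$, so that $l_0=sh/t$ and $l=l_0T=sn$, which we have excluded. Thus there are $\lesssim1$ choices for~$u$, and each determines~$r$.

If $k_0$ is known, multiply the equation by $k_0$ and use $k_0u'=r(s+1)$ to obtain
\[
hk_0u=(r+1)\big(tk_0-h(s+1)\big)+tk_0s+h(s+1).
\]
Hence $u$ divides the positive integer $s\big(tk_0s+h(s+1)\big)$, and again there are $\lesssim1$ choices for~$u$. Each determines~$r$, because $tk_0=h(s+1)$ would give $k=k_0T=(s+1)n$, which we have also excluded.

In both cases $(r,s,k_0,l_0)$ is now known. Therefore $C\lesssim xUH_1H_2^2/(WN^{1/2})$, and the fourth bound follows from $U/N^{1/2}\le(UN)^{1/4}\ll x^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{F theorem}]
Multiplying the bounds in Proposition~\ref{four bounds prop} with exponents $3,2,1,1$, we obtain
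\[
C^7\lesssim\bigg(\frac x{H_1}\bigg)^3\bigg(\frac{xH_1}{H_2}\bigg)^2\cdot x^{1/2}W\cdot\frac{x^{5/4}H_1H_2^2}W=x^{27/4}.
\]
There are $O((\log x)^5)$ relevant choices of $(U,N,W,H_1,H_2)$. Together with Lemma~\ref{Steiner lemma}, this gives $E(x)\lesssim x^{27/28}$.

It remains to count the three types in Definition~\ref{sporadic def}. Fix $n\ge3$. Direct substitution shows that the Latin square parameters are feasible exactly when $2\le m\le n-1$. The negative Latin square parameters are feasible exactly when $1\le m\le n-2$ and both $m^2+3m\ge n$ and $(n-1-m)^2+3(n-1-m)\ge n$. A set of both types has $f=g=k$, so there is at most one such set for each~$n$. The two types therefore contribute
\[
\sum_{3\le n\le\sqrt x}\big(2n+O(\sqrt n)\big)=x+O(x^{3/4}).
\]
There is one feasible set of conference type for each odd $v>1$ that is a sum of two squares, and $O(\sqrt x)$ of these have just been counted. An even number $2m$ is a sum of two squares if and only if $m$ is. Applying Lemma~\ref{Landau lemma} at $x$ and at $x/2$, we find that the number of sets of conference type is
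\begin{equation} \label{conference count}
\frac K2\frac x{\sqrt{\log x}}+O\bigg(\frac x{(\log x)^{3/2}}\bigg).
\end{equation}
Adding the contributions gives the formula for $F(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{V theorem}]
The sets of conference type have distinct values of~$v$, and their number is given by~\eqref{conference count}. The remaining feasible sets account for at most $\sqrt x+E(x)$ values of~$v$, which is absorbed into the error term by Theorem~\ref{F theorem}.
\end{proof}

\section{Design triples as matrices of determinant $1$} \label{matrix sec}

We turn to designs, and we discard the notation of the previous two sections. For a design triple, put $n=k-\lambda$ and $\bar\lambda=v-2k+\lambda$. The complement $(v,v-k,\bar\lambda)$ is also a design triple, so $\lambda$ and $\bar\lambda$ are positive, and
\begin{equation} \label{lambda product}
\lambda\bar\lambda=n^2-n,\qquad v=2n+\lambda+\bar\lambda.
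\end{equation}
Complementation preserves admissibility. For even $v$ this holds because $n$ is unchanged. For odd~$v$, admissibility says that $(-1)^{(v-1)/2}\lambda$ lies in the group of nonzero rational values of $X^2-nY^2$, and this group contains $\lambda\bar\lambda$.

Whenever $\gamma=\mat abcd\in\SL(\Z)$, we write $A=a+c$ and $B=b+d$ for the column sums. They satisfy
\begin{equation} \label{AB relations}
aB-bA=dA-cB=1.
\end{equation}

\begin{lemma} \label{matrix lemma}
The formulas
\[
\lambda=ab,\qquad n=ad,\qquad v-1=AB
\]
define a bijection between design triples and matrices in $\SL(\Z)$ with positive entries. Complementation exchanges $A$ and~$B$. Each ordered pair of coprime integers $A,B\ge2$ arises from exactly one design triple.
\end{lemma}

\begin{proof}
Given a triple, we must take $a=\gcd(\lambda,n)$, $b=\lambda/a$, and $d=n/a$. By equation~\eqref{lambda product}, $c=(n-1)/b$ is a positive integer and $\bar\lambda=cd$. Then $ad-bc=1$ and $v-1=ad+bc+ab+cd=AB$. Conversely, a matrix with positive entries gives $k=aB$ and $k-1=bA$, and hence a design triple. Complementation replaces $(a,b,c,d)$ by $(d,c,b,a)$. Finally, for coprime $A,B\ge2$ the equation $aB-bA=1$ has exactly one solution with $0<a<A$ and $0<b<B$.
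\end{proof}

\begin{definition} \label{special def}
A design triple is {\em reduced} if $B<A$. A reduced triple is {\em special} if $v\equiv3\pmod4$ and $bd$ is a perfect square.
\end{definition}

Exactly one triple in each complementary pair is reduced. The reduced triples with $B=2$ are the Hadamard triples $(4n-1,2n,n)$, and they are special. Every special triple is admissible, since equation~\eqref{conic} then has a solution with $X=0$. These triples must therefore be removed before any sieve can succeed. (A similar phenomenon was found for a family of quadrics in~\cite{BLS}.)

\begin{lemma} \label{special lemma}
The number of special triples with $v\le x$ and $B>2$ is at most $(6G/\pi^2-\frac12)x+O(\sqrt x)$.
\end{lemma}

\begin{proof}
The integers $b$ and $d$ are coprime squares with $b+d=B\le\sqrt x$, and there are $O(\sqrt x)$ such pairs. Once $(b,d)$ is fixed, the triple is determined by~$v$. By equation~\eqref{AB relations}, $v=AB+1$ lies in one residue class modulo~$B^2$. If $B$ is odd, then $v$ lies in one class modulo~$4B^2$.

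Let $r^*(B)$ be the number of representations $B=i^2+j^2$ with $i>0$, $j\ge0$, and $\gcd(i,j)=1$. Then $\sum_{B\ge1}r^*(B)B^{-2}=\zeta(2)G/\zeta(4)=15G/\pi^2$, and the Euler factor at $2$ is~$\frac54$. Thus the odd $B$ contribute $12G/\pi^2$ to this sum and the even $B$ contribute $3G/\pi^2$. Omitting $B=1$ and $B=2$, we obtain the bound
\[
\frac x4\bigg(\frac{12G}{\pi^2}-1\bigg)+x\bigg(\frac{3G}{\pi^2}-\frac14\bigg)+O(\sqrt x).\qedhere
\]
\end{proof}

For the remaining triples we use the following local conditions. As usual, $p\,\|\,a$ means that $p\mid a$ and $p^2\nmid a$.

\begin{definition} \label{obstructed def}
Let $\sigma=\pm1$ and let $p$ be an odd prime. A matrix in $\SL(\Z)$ is {\em $\sigma$-obstructed at~$p$} if either $p\,\|\,a$ and $\leg{-\sigma bd}p=-1$, or $p\,\|\,d$ and $\leg{-\sigma ac}p=-1$. This property depends only on the matrix modulo~$p^2$.
\end{definition}

\begin{lemma} \label{obstruction lemma}
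If $v$ is odd and $\sigma=(-1)^{(v-1)/2}$, then the matrix of an admissible triple $(v,k,\lambda)$ is not $\sigma$-obstructed at any odd prime.
\end{lemma}

\begin{proof}
Take a solution of $X^2=adY^2+\sigma abZ^2$ with $\gcd(X,Y,Z)=1$. Suppose that the first kind of obstruction occurs at~$p$. Then $p\mid X$, and so $p\mid dY^2+\sigma bZ^2$. As $-\sigma bd$ is a nonresidue, $p$ divides $Y$ and~$Z$, a contradiction.

Suppose that the second kind occurs. Then $p\nmid a$ and $bc\equiv-1\pmod p$, so $\leg{\sigma ab}p=\leg{-\sigma ac}p=-1$. The congruence $X^2\equiv\sigma abZ^2\pmod p$ forces $p\mid X$ and $p\mid Z$. Hence $p^2\mid adY^2$ and $p\mid Y$, again a contradiction.
\end{proof}

\section{Counting $v$ for which an admissible triple exists} \label{design sec}

Both remaining theorems follow from one weighted estimate.

\begin{proposition} \label{weighted prop}
Let $\mathcal A(x)$ be the set of reduced admissible triples with $v\le x$ that are not special. For fixed $\frac12<z\le1$ and all $x\ge3$,
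\[
\sum_{(v,k,\lambda)\in\mathcal A(x)}z^{\omega(v-1)}\ll_z x(\log x)^{2z-2}.
\]
\end{proposition}

\begin{proof}
If $v$ is even, then $n\le x$ is a square. By equation~\eqref{lambda product}, the triple is determined by $n$ and the divisor $\lambda$ of $n^2-n$. Such triples contribute $O_\ep(x^{1/2+\ep})$.

Sort the triples with $v$ odd according to $\sigma=(-1)^{(v-1)/2}$ and the power $Y=2^j$ for which $Y/2<B\le Y$. Since $2\le B<A$, we have $2\le Y\le2\sqrt x$. The integer $-\sigma bd$ is not a square: it is negative if $\sigma=1$, and if $\sigma=-1$ we use the assumption that the triple is not special. By Lemma~\ref{obstruction lemma} and Proposition~\ref{sieve prop}, the triples with $v$ odd contribute
\[
\ll x(\log x)^{z-3/2}\sum_{1\le j\ll\log x}j^{z-3/2}\ll_z x(\log x)^{2z-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triple theorem}]
By Lemma~\ref{matrix lemma}, each $v\ge3$ occurs in exactly $2^{\omega(v-1)}-2$ design triples. The first assertion therefore follows from the classical formula $\sum_{m\le x}2^{\omega(m)}\sim6\pi^{-2}x\log x$. The Hadamard triples are admissible, and there are $x/2+O(1)$ of them. The other admissible triples number $O(x)$, by Lemma~\ref{special lemma} and by Proposition~\ref{weighted prop} with $z=1$.
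\end{proof}

\begin{proof}[Proof of Theorem~\ref{design v theorem}]
We first bound the number of integers $v$ that occur in~$\mathcal A(x)$. Put $y=1/\log2$ and $J=y\log\log x$, so that $2^J=\log x$ and $\delta=1-y+y\log y$. By Lemma~\ref{Landau lemma}, the number of $v\le x$ with $\omega(v-1)>J$ is at most
\[
y^{-J}\sum_{m\le x}y^{\omega(m)}\ll y^{-J}x(\log x)^{y-1}=\frac x{(\log x)^\delta}.
\]
For the other~$v$, we apply Proposition~\ref{weighted prop} with $z=y/2\approx0.72$. The number of triples in $\mathcal A(x)$ with $\omega(v-1)\le J$ is at most
\[
z^{-J}\sum_{(v,k,\lambda)\in\mathcal A(x)}z^{\omega(v-1)}\ll2^Jy^{-J}x(\log x)^{y-2}=\frac x{(\log x)^\delta}.
\]
Thus for all but $O(x/(\log x)^\delta)$ integers $v\le x$, every reduced admissible triple with first entry $v$ is special. Special triples have $v\equiv3\pmod4$, which proves the first assertion. Those with $B=2$ are Hadamard triples, so Lemma~\ref{special lemma} proves the second.
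\end{proof}

\appendix

\section{A sieve on $\SL(\Z)$ with columns of unequal size}

We sift in two stages. The primes up to a small power of $B$ are handled by letting the matrix vary in a ball. The primes larger than $B$ are handled by fixing the second column and letting the first column run through an arithmetic progression. Throughout, we fix $\sigma=\pm1$ and $\frac12<z\le1$.

\subsection{Local densities}

For an odd prime $p$ and $\gamma\in\SL(\Z)$, define
\[
w_p(\gamma)=\begin{cases}
1,&\text{if $\gamma$ is $\sigma$-obstructed at $p$},\\
1-z,&\text{if $\gamma$ is not $\sigma$-obstructed at $p$ and $p\mid AB$},\\
0,&\text{otherwise.}
\end{cases}
\]
Put $w_2=0$, and $w_e=\prod_{p\mid e}w_p$ for squarefree~$e$. Then $w_e(\gamma)$ depends only on $\gamma$ modulo~$e^2$.

\begin{lemma} \label{density lemma}
The mean $\rho(p)$ of $w_p$ over $\SL(\Z/p^2\Z)$ satisfies
\[
\rho(p)=\frac{3-2z}p+O\bigg(\frac1{p^2}\bigg)\qquad\text{and}\qquad0\le\rho(p)\le\frac2{p+1}.
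\]
\end{lemma}

\begin{proof}
We may assume that $p$ is odd. For a uniformly random matrix, each of $a$, $d$, $A$, $B$ is divisible by $p$ with probability $1/(p+1)$, and any two of them are both divisible by $p$ with probability $O(p^{-2})$. The event $p\,\|\,a$ has probability $(1-1/p)/(p+1)$. Given such an~$a$, the pair $(b,d)$ is uniformly distributed modulo $p$ subject to $p\nmid b$, so $\leg{-\sigma bd}p=-1$ with probability $(p-1)/(2p)$. The same holds for the second kind of obstruction. Each kind therefore has probability $1/(2p)+O(p^{-2})$, and at most $1/(2p+2)$. Both assertions follow, since $1+2(1-z)=3-2z\le2$.
\end{proof}

\subsection{Derivation of the sieve estimate}

\begin{proposition} \label{sieve prop}
Let $x\ge3$ and $2\le Y\le2\sqrt x$. Let $\mathcal M$ be the set of $\gamma\in\SL(\Z)$ with positive entries such that $Y/2<B\le Y$, $AB\le x$, $-\sigma bd$ is not a perfect square, and $\gamma$ is not $\sigma$-obstructed at any odd prime. Then, uniformly in $x$ and~$Y$,
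\[
\sum_{\gamma\in\mathcal M}z^{\omega(AB)}\ll x(\log x)^{z-3/2}(\log Y)^{z-3/2}.
\]
\end{proposition}

\begin{proof}
Put $L=\mat1011$ and $R=8x/Y^2\ge2$. Given $\gamma\in\mathcal M$, let $t=\lfloor a/b\rfloor$ and write $\gamma=\gamma_0L^t$. The matrix $\gamma_0$ has the same second column as~$\gamma$. The entries of its first column satisfy $0\le a_0<b$ and $-1\le c_0=(a_0d-1)/b<d$. Also $t\le a/b\le(A+1)/B\le2x/B^2$ by equation~\eqref{AB relations}. Therefore
\begin{equation} \label{decomposition}
\gamma=\gamma_0L^t,\qquad\|\gamma_0\|\le Y,\qquad0\le t\le R.
\end{equation}

Let $\theta_e$ and $\theta'_e$ be the weights of Lemma~\ref{sieve lemma} with $D=Y^{\kappa/10}$ and $D=x^{1/10}$, respectively, and define
\[
\nu_1(\gamma)=\sum_e\theta_ew_e(\gamma),\qquad\nu_2(\gamma)=\sum_{\substack{e\\p\mid e\Rightarrow p>Y}}\theta'_ew_e(\gamma).
\]
By Lemma~\ref{sieve lemma}(1), every $\gamma\in\SL(\Z)$ satisfies
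\[
\nu_1(\gamma)\ge\prod_{p\le Y^{\kappa/10}}\big(1-w_p(\gamma)\big)\ge0,\qquad\nu_2(\gamma)\ge\prod_{Y<p\le x^{1/10}}\big(1-w_p(\gamma)\big)\ge0.
\]
The two sets of primes are disjoint, and the matrices in $\mathcal M$ are unobstructed. Hence
\begin{equation} \label{majorant}
z^{\omega(AB)}\le\nu_1(\gamma)\nu_2(\gamma)\qquad\text{for }\gamma\in\mathcal M.
\end{equation}

For any fixed integer~$t$, right multiplication by $L^t$ permutes $\SL(\Z/e^2\Z)$, a group with at most $e^6$ elements. By the Chinese remainder theorem, the function $\gamma_0\mapsto w_e(\gamma_0L^t)$ has mean $\prod_{p\mid e}\rho(p)$ on this group. Lemmas~\ref{lattice lemma}, \ref{sieve lemma}(2), and~\ref{density lemma} now give
\begin{equation} \label{first stage}
\sum_{\|\gamma_0\|\le Y}\nu_1(\gamma_0L^t)=\mathcal V(Y)\sum_e\theta_e\prod_{p\mid e}\rho(p)+O\big(Y^{2-3\kappa/10}\big)\ll Y^2(\log Y)^{2z-3},
\end{equation}
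uniformly in~$t$. If $Y>x^{1/10}$, then $\nu_2=1$ and $\log Y\asymp\log x$. In that case the proposition follows on summing~\eqref{first stage} over $0\le t\le R$.

Suppose from now on that $Y\le x^{1/10}$. For $\gamma_0\in\SL(\Z)$ and $i=1,2$, let $\bar\nu_i(\gamma_0)\ge0$ be the mean of the periodic function $t\mapsto\nu_i(\gamma_0L^t)$. If $e$ occurs in $\nu_1$ and $e'$ occurs in~$\nu_2$, then $w_e(\gamma_0L^t)$ and $w_{e'}(\gamma_0L^t)$ have the coprime periods $e^2$ and $e'^2$. The sum of their product over $0\le t\le R$ is thus $R$ times the product of their means, up to an error $O((ee')^2)$. Since $e,e'\le x^{1/10}$, we obtain
\begin{equation} \label{independence}
\sum_{0\le t\le R}\nu_1(\gamma_0L^t)\nu_2(\gamma_0L^t)=R\,\bar\nu_1(\gamma_0)\bar\nu_2(\gamma_0)+O(x^{3/5}).
\end{equation}

Now let $\gamma_0$ arise from an element of $\mathcal M$ as in~\eqref{decomposition}. The Kronecker symbol $\chi=\leg{-4\sigma bd}{\cdot}$ is a character modulo $4bd\le Y^2$, and it is nonprincipal because $-\sigma bd$ is not a square. A prime $p>Y$ is odd and does not divide $bdB$. As $t$ varies, both $a=a_0+tb$ and $A=a_0+c_0+tB$ are therefore uniformly distributed modulo~$p^2$, and by equation~\eqref{AB relations} they are never both divisible by~$p$. The mean of $t\mapsto w_p(\gamma_0L^t)$ is consequently
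\[
\rho'(p)=\frac{1-\chi(p)}2\bigg(\frac1p-\frac1{p^2}\bigg)+\frac{1-z}p\le\frac3{2p}\le\frac2{p+1}.
\]
We apply Lemma~\ref{sieve lemma}(2), taking $\rho'(p)=0$ for $p\le Y$, and then Lemma~\ref{character lemma}. This gives
\begin{equation} \label{second stage}
\bar\nu_2(\gamma_0)\ll\exp\bigg(\sum_{Y<p\le x^{1/10}}\frac{z-\frac32+\frac12\chi(p)}p\bigg)\ll\bigg(\frac{\log x}{\log Y}\bigg)^{z-3/2},
\end{equation}
uniformly in~$\gamma_0$.

We insert the bound~\eqref{second stage} into equation~\eqref{independence} and sum over the relevant~$\gamma_0$. As $\bar\nu_1\ge0$, we may then extend the sum to all $O(Y^2)$ matrices with $\|\gamma_0\|\le Y$. In view of~\eqref{decomposition} and~\eqref{majorant}, the result is
\[
\sum_{\gamma\in\mathcal M}z^{\omega(AB)}\ll\frac x{Y^2}\bigg(\frac{\log x}{\log Y}\bigg)^{z-3/2}\sum_{\|\gamma_0\|\le Y}\bar\nu_1(\gamma_0)+x^{4/5}.
\]
Averaging~\eqref{first stage} over $t$ shows that the last sum is $\ll Y^2(\log Y)^{2z-3}$, which completes the proof.
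\end{proof}

\end{document}
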